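\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Selmer companions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
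\subjclass[2020]{11G05, 11G10, 11R58, 14D05}

\begin{abstract}
Mazur and Rubin conjectured that the orders of the $n$-Selmer groups of the
quadratic twists of an elliptic curve determine its $n$-torsion as a Galois
module. For every odd $n$ we prove the analogous statement over global
function fields with a large enough field of constants, with no hypothesis on
the Galois image. We also treat abelian varieties and Tate--Shafarevich groups.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $C$ be a smooth, projective, geometrically connected curve of genus at most
$g$ over a finite field $\F$ with $q$ elements, and let $K=\F(C)$. Fix an odd
integer $n\geq 3$. Throughout, the characteristic $p$ of $K$ does not divide
$2n$. The $n$-Selmer group of an abelian variety $A$ over $K$ is given by the
exact sequence
$$0\longrightarrow \Sel_n(A/K)\longrightarrow H^1(K,A[n])\longrightarrow
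\prod_v H^1(K_v,A),$$
where $v$ runs over the places of $K$. We write $\Sha(A/K)$ for the
Tate--Shafarevich group, $A^t$ for the dual of $A$, and $A^\chi$ for the twist
of $A$ by a character $\chi:G_K\to\{\pm1\}$.

Following Mazur and Rubin \cite{MR}, two elliptic curves $E_1,E_2$ are called
\emph{$n$-Selmer companions} if $\Sel_n(E_1^\chi/K)$ and $\Sel_n(E_2^\chi/K)$
are isomorphic for all $\chi$. They are \emph{$n$-Selmer near-companions} if
these groups agree up to kernels and cokernels of bounded order. Over number
fields, Mazur and Rubin conjectured that near-companions, and in particular
companions, satisfy $E_1[n]\cong E_2[n]$ as Galois modules \cite[\S7]{MR}. Yu
\cite{Yu} proved this for $n=2$. Chiu \cite{Ch} obtained an isogeny criterion
from the Selmer groups over all finite extensions of the base field. For odd $n$
we know of no global field over which the conjecture has been proved. The
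difficulty is that a quadratic twist changes the module $E[n]$ itself, so that
it cannot be studied as a change of local conditions.

Let $S$ be a non-empty finite set of places of $K$ whose degrees have sum at
most $s$. Our first result is as follows.

\begin{theorem}\label{t1.1}
Let $c\geq1$. There is a constant $q_0=q_0(n,g,s,c)$ with the following
property. Let $E_1$ and $E_2$ be elliptic curves over $K$ with good reduction
outside $S$, and suppose that

\emph{(a)} $p\geq5$ and $q\geq q_0$;

\emph{(b)} $c^{-1}\leq |\Sel_n(E_1^\chi/K)|\,/\,|\Sel_n(E_2^\chi/K)|\leq c$ for
every $\chi$.

\noindent Then $E_1[n]\cong E_2[n]$ as $G_K$-modules.
\end{theorem}

Taking $c=1$ gives the conjecture for companions over $K$ once $q$ is large in
terms of $n$, $g$ and $s$. For near-companions we obtain it for every $q$,
provided that the bound is required to hold over all constant field extensions
(Corollary \ref{c5.3}). Since $q_0$ depends on $c$, we do not settle the case of
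near-companions over one fixed field, and we prove nothing over number fields.

Theorem \ref{t1.1} follows from a statement about abelian varieties.

\begin{theorem}\label{t1.2}
Let $c\geq1$, and let $A_1,A_2$ be abelian varieties over $K$ of dimension at
most $d$ with good reduction outside $S$. Consider the following conditions.

\emph{(a)} $(A_1\times A_1^t)[n]\cong(A_2\times A_2^t)[n]$ as $G_K$-modules.

\emph{(b)} $c^{-1}\leq|\Sel_n(A_1^\chi/K)|\,/\,|\Sel_n(A_2^\chi/K)|\leq c$ for
every $\chi$.

\emph{(c)} $c^{-1}\leq|\Sha(A_1^\chi/K)[n]|\,/\,|\Sha(A_2^\chi/K)[n]|\leq c$ for
every $\chi$.

\noindent If $c\geq n^{2d+4ds}$, then \emph{(a)} implies \emph{(b)}. If $p>2d+1$
and $q\geq q_0(n,d,g,s,c)$, then each of \emph{(b)} and \emph{(c)} implies
\emph{(a)}.
\end{theorem}

The monodromy of families of quadratic twists over function fields was studied by
Katz \cite{Ka} and, modulo a prime, by Hall \cite{Ha}. Ellenberg and Landesman
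\cite{EL} and Landesman and Levy \cite{LL} obtained the distribution and the
moments of Selmer groups in such families for large $q$. These results concern a
single abelian variety whose torsion of prime order is irreducible, and they
impose conditions on the reduction. Here $A_i[n]$ need not be irreducible or even
semisimple. For example, two curves related by an isogeny of degree $n$ have the
same twisted $L$-functions, so only the extension classes in their $n$-torsion
can tell them apart.

To detect such classes we prescribe the Selmer groups of all Galois modules at
once. For a finite $\Z/n[G_K]$-module $V$, put $V^*=\Hom(V,\mu_n)$, and let
$H_S(V)\subset H^1(K,V)$ be the group of classes that are unramified outside $S$.
If $V$ is a finite left module over a ring $R$ and $a\in M_r(R)$, put
$$\kappa_a(V)=|\ker(a:V^r\to V^r)|.$$

\begin{theorem}\label{t1.3}
Let $L/K$ be a finite, tamely ramified Galois extension that is unramified
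outside $S$ and contains $\mu_n$. Put $G=\Gal(L/K)$ and $R=\Z/n[G]$, and let
$a\in M_r(R)$. If $q\geq q_1(n,g,s,|G|,r)$, then there is a quadratic character
$\chi$ such that
$$|V|^{-\beta}\leq\frac{|H_S(V\otimes\chi)|}{\kappa_a(V)\,\kappa_a(V^*)}\leq
|V|^{\beta}$$
for every finite $R$-module $V$. The exponent $\beta$ depends only on $g$ and $s$.
\end{theorem}

Section \ref{s2} compares Selmer groups with the groups $H_S$. In Section
\ref{s3} we find elementary matrices over a group ring in the monodromy of the
family of twists, and we compute one Frobenius element by degenerating the
family. Theorem \ref{t1.3} is proved in Section \ref{s4}, and Theorems
\ref{t1.1} and \ref{t1.2} in Section \ref{s5}. The passage from monodromy to
Selmer groups through the Chebotarev theorem is the usual one, as in
\cite{Ha,EL}. Elementary matrices over group rings were found in the action of
mapping class groups on the homology of covers in \cite{GLLM,Lo}, and Lemma
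\ref{l3.3} is a version of that idea for braids.

\section{Local conditions for quadratic twists}\label{s2}

In this section $V$ is a finite $\Z/n[G_K]$-module that is unramified outside
$S$.

\begin{lemma}[\bf Any place]\label{l2.1}
We have $|H^1(K_v,V\otimes\chi)|\leq|V|^2$ for every place $v$.
\end{lemma}

\begin{proof}
As $p\nmid n$, the local Euler characteristic is trivial, so that
$|H^1|=|H^0|\cdot|H^2|$. By local duality each factor is at most $|V|$.
\end{proof}

\begin{lemma}[\bf Ramified twist]\label{l2.2}
If $v\notin S$ and $\chi$ is ramified at $v$, then $H^1(K_v,V\otimes\chi)=0$.
\end{lemma}

\begin{proof}
An element of the inertia group acts by $-1$ on $V\otimes\chi$ and on
$V^*\otimes\chi$. Since $n$ is odd, $H^0$ and $H^2$ vanish, and so does $H^1$.
\end{proof}

Thus $H_S(V\otimes\chi)$ is the \'etale $H^1$ of $V\otimes\chi$ on the curve
obtained from $C$ by removing $S$ and the places where $\chi$ ramifies. If
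$S\subset S'$, then Lemma \ref{l2.1} gives
\begin{equation}\label{e2.1}
[H_{S'}(V\otimes\chi):H_S(V\otimes\chi)]\leq|V|^{2|S'|}.
\end{equation}

\begin{lemma}[\bf Selmer groups]\label{l2.3}
Let $A$ be an abelian variety of dimension at most $d$ with good reduction
outside $S$. Then $\Sel_n(A^\chi/K)$ is a subgroup of $H_S(A[n]\otimes\chi)$ of
index at most $n^{4ds}$. Moreover
$$n^{-2d}\leq|\Sel_n(A^\chi/K)|\,/\,|\Sel_n((A^t)^\chi/K)|\leq n^{2d}.$$
\end{lemma}

\begin{proof}
Let $v\notin S$. If $\chi$ is unramified at $v$, then $A^\chi$ has good reduction
there and the image of the local Kummer map is the unramified subgroup.
Otherwise the local cohomology vanishes by Lemma \ref{l2.2}. The first assertion
now follows from Lemma \ref{l2.1}.

The group $A^\chi(K_v)$ has a pro-$p$ subgroup of finite index, so
$A^\chi(K_v)/n$ and $A^\chi(K_v)[n]$ have the same order. The Greenberg--Wiles
formula \cite[8.7.9]{NSW} therefore shows that the ratio in the second assertion
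is $|A^\chi(K)[n]|/|(A^t)^\chi(K)[n]|$.
\end{proof}

\section{Monodromy of the family of twists}\label{s3}

In this section the base curve is $\PP^1$, with coordinate $t$. Let
$\Sigma\subset\PP^1_\F$ be a finite closed subset that contains $\infty$ but not
$0$, and let $U$ be its complement. Let $G$ be the group of a tame Galois cover
of $U$ whose function field contains $\mu_n$. Put $\Lambda=\Z/n$ and
$R=\Lambda[G]$.

Let $O$ be the ring of Witt vectors of $\F$, and fix an embedding into $\C$ of
its maximal unramified extension $O^{ur}$. Lift $\Sigma$ to a divisor on
$\PP^1_O$ that is \'etale over $O$ and contains $\infty$. The tame cover lifts as
well \cite[Exp.~XIII]{SGA1}, and we keep the same notation for the lifts. Every
finite $R$-module $V$ is then a lisse sheaf on $U$, tame along $\Sigma$. Let
$G_0\subset G$ be the geometric monodromy group, which is the image of
$\pi_1(U(\C),0)$. Let $\varphi\in G$ be the arithmetic Frobenius at the section
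$0$. The group $G$ is generated by its normal subgroup $G_0$ and by $\varphi$. On
$\mu_n$, the subgroup $G_0$ acts trivially and $\varphi$ acts by $q$. Put
$R_0=\Lambda[G_0]$.

Fix $k\geq2$ and put $N=2k+3$. Let $\cQ$ be the $O$-scheme of monic separable
polynomials of degree $N$, and let $\cP\subset\cQ$ be the open subscheme of those
with no root on $\Sigma$. For $f\in\cQ$ let $Y_f$ be the smooth projective curve
$y^2=f(t)$, of genus $k+1$. For $f\in\cP$ let $Y_f^\circ$ be the inverse image of
$U$ in $Y_f$, let $U_f\subset U$ be the complement of the roots of $f$, and let
$\chi_f$ be the character of $\sqrt f$. A superscript $-$ denotes the part on
which the hyperelliptic involution acts by $-1$.

The boundary of $Y_f^\circ$ is \'etale over $\cP$ and $V$ is tame along it. Hence
there is a lisse sheaf $\cH(V)$ on $\cP$ whose stalk at a geometric point $f$ is
$$H^1(Y_f^\circ,V)^-=H^1(U_f,V\otimes\chi_f).$$
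The corresponding $H^0$ and $H^2$ vanish. It follows that $\cH$ is an exact
functor, that its stalks have order $|V|^{N+\deg\Sigma-2}$, and that for
$f\in\cP(\F)$
\begin{equation}\label{e3.1}
H_\Sigma(V\otimes\chi_f)=\cH(V)_{\bar f}^{\ \mathrm{Frob}_f}.
\end{equation}

\begin{lemma}[\bf Degeneration]\label{l3.1}
Put $f_\xi(t)=\xi^{2N}f(t/\xi^2)$, and let $B\subset\cQ\times\mathbb{A}^1_O$ be
the open subscheme of pairs $(f,\xi)$ such that $f_\xi$ has no root on $\Sigma$.
It contains $\cQ\times\{0\}$. The pull-back of $\cH(V)$ to $B\cap\{\xi\neq0\}$
under $(f,\xi)\mapsto f_\xi$ extends to a lisse sheaf on $B$, functorially in
$V$. Its restriction to $\cQ\times\{0\}$ is the direct sum of the sheaves with
stalks
$$H^1(Y_f,\Lambda)\otimes V_0\qquad\text{and}\qquad
H^1(U\smallsetminus\{0\},V\otimes\chi_t),$$
where $V_0$ is the restriction of $V$ to the section $0$.
\end{lemma}

\begin{proof}
Blow up the ideal $(t,\xi^2)$ on $\PP^1\times B$. With $z=t/\xi^2$ and $w=1/z$,
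the fibres over $\xi=0$ consist of the $t$-line and the $z$-line, and the family
has equation $tw=\xi^2$ near their intersection. Let $\mathcal{Y}$ be its
normalization in the double cover $y^2=f_\xi(t)$. We have
$$f_\xi(t)=\xi^{2N}f(z)=t^N\cdot w^Nf(1/w),$$
where $w^Nf(1/w)$ is a unit near $w=0$ and $N$ is odd. So near the intersection,
$\mathcal{Y}$ is \'etale locally given by $x_1x_2=\xi$ with $t=x_1^2$ and
$w=x_2^2$, and the involution is $(x_1,x_2)\mapsto(-x_1,-x_2)$. Thus
$\mathcal{Y}\to B$ is a proper family of nodal curves. Its fibre at $(f,0)$ is
the union of the curve $y^2=t$ and of $Y_f$, which meet in one point. The
component $Y_f$ maps to $0\in U$.

Let $j$ be the inclusion of the inverse image of $U$ in $\mathcal{Y}$. By
tameness, $Rj_*V$ commutes with base change and is locally acyclic over $B$ away
from the nodes. At a node, over any trait, the vanishing cycles are either zero
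or a copy of $V$ in degree one. An automorphism of the family that fixes the node
acts on them through its permutation of the two branches
\cite[Exp.~XIII and XV]{SGA7}. Our involution preserves each branch, so it acts
trivially. Hence the minus part of the cohomology of the fibres is lisse on $B$.
The involution also acts trivially on the stalk of $V$ at the node, so over
$(f,0)$ the minus part is the sum of the minus parts for the two components.
\end{proof}

We next choose a complex base point. Let $D\subset U(\C)$ be a closed disc
centred at $0$. In its interior choose a closed disc $D_2$ and two distinct
points $t_1,t_3$ outside $D_2$. The sheaf $V$ is constant on $D$. For each
$\gamma\in G_0$, choose a loop based at $t_1$ in
$U(\C)\smallsetminus(D_2\cup\{t_3\})$ along which the monodromy is $\gamma$. Let
$D_1\subset D$ be a closed disc centred at $t_1$, so small that its translates
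along these finitely many loops avoid $\Sigma$, $D_2$ and $t_3$. Our base point
is a polynomial $f\in\cP(\C)$ with $3$ roots inside $D_1$, with $2k-1$ roots
inside $D_2$, and with the root $t_3$.

Let $H(V)$ be the stalk of $\cH(V)$ at $f$. Let $\Delta$ and $\Gamma$ be the
images of $\pi_1(\cP)$ and $\pi_1(\cP_{O^{ur}})$ in $\Aut(H(R))$. By exactness
$\Delta$ acts on every $H(V)$. The elements of $\pi_1(\cP)$ above the arithmetic
Frobenius of $\F$ map onto one coset of the normal subgroup $\Gamma$, which we
call the \emph{Frobenius coset}.

Each of $D$, $D_1$ and $D_2$ contains an odd number of roots. The local system
$V\otimes\chi_f$ therefore has monodromy $-1$ on their boundary circles, and has
no cohomology there. Put $J=H^1(Y_f,\Lambda)$. The Mayer--Vietoris sequence for
these circles gives
\begin{equation}\label{e3.2}
H(V)=(J\otimes V)\oplus H_0(V),\qquad J=J_1\oplus J_2\oplus J_3 .
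\end{equation}
Here $H_0(V)$ comes from the complement of $D$, and $J_1$, $J_2$, $J_3$ come from
$D_1$, $D_2$ and the rest of $D$. The $J_i$ are free over $\Lambda$ of ranks $2$,
$2k-2$, $2$. They are mutually orthogonal for the symplectic form on $J$, because
their classes have disjoint supports.

The path $(f,\xi)$, $0\leq\xi\leq1$, lies in $B(\C)$, and the degeneration along
it contracts the circle above $\partial D$. So it identifies the first
decomposition in \eqref{e3.2} with the one in Lemma \ref{l3.1}.

Choose a symplectic basis $e_1,\dots,e_k,e_1',\dots,e_k'$ of $J_1\oplus J_2$ such
that $e_1,e_1'$ span $J_1$ and the others span $J_2$. We get
\begin{equation}\label{e3.3}
H(V)=V^k\oplus V^k\oplus H'(V),\qquad H'(V)=(J_3\otimes V)\oplus H_0(V),
\end{equation}
and $|H'(V)|=|V|^{\deg\Sigma+1}$. This order does not depend on $k$.

\begin{lemma}[\bf Frobenius]\label{l3.2}
For every $\tau\in\Sp(J)$ there is an element of $\Gamma$ that acts on
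\eqref{e3.2} as $(\tau\otimes1)\oplus1$ for all $V$. There is an element $\sigma$
of the Frobenius coset that, for all $V$, preserves the three summands of
\eqref{e3.3} and acts on the first two as $\varphi$ and $q^{-1}\varphi$.
\end{lemma}

\begin{proof}
The scheme $B$ is normal and connected, so the fundamental group of
$B\cap\{\xi\neq0\}$ maps onto that of $B$. Every element of $\pi_1(\cQ)$
therefore acts on the sheaves of Lemma \ref{l3.1} as does some element of
$\pi_1(\cP)$ with the same image in $\Gal(\overline\F/\F)$.

The geometric fundamental group of $\cQ$ acts trivially on $V_0$ and $H_0(V)$. By
A'Campo's theorem \cite{AC}, the image of $\pi_1(\cQ(\C))$ in
$\Sp(H^1(Y_f,\Z))$ contains the principal congruence subgroup of level $2$. As
$n$ is odd, it maps onto $\Sp(J)$. This proves the first assertion.

An element of $\pi_1(\cQ)$ above the Frobenius preserves $H_0(V)$ and acts on
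$J\otimes V$ as $\tau_0\otimes\varphi$. Since the cup product on $J$ takes values
in $\Lambda(-1)$, the map $\tau_0$ is a similitude with multiplier $q^{-1}$. By
the first assertion we may replace $\tau_0$ by any other such similitude. We take
one that fixes each $e_i$, multiplies each $e_i'$ by $q^{-1}$ and preserves
$J_3$.
\end{proof}

For a matrix $b$ over $R$, let $b^\dagger$ be obtained by transposing $b$ and
applying the involution $\gamma\mapsto\gamma^{-1}$ of $R$ to its entries. For
$b\in\GL_k(R_0)$ define
$$\rho(b)=b\oplus(b^\dagger)^{-1}\oplus1$$
on \eqref{e3.3}. Then $\rho$ is a homomorphism. Let
$\mathcal{E}\subset\GL_k(R_0)$ be the subgroup generated by $\GL_k(\Lambda)$ and
the elementary matrices.

\begin{lemma}[\bf Elementary matrices]\label{l3.3}
For every $b\in\mathcal{E}$ there is an element of $\Gamma$ that acts as
$\rho(b)$ on $H(V)$ for all $V$.
\end{lemma}

\begin{proof}
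For $b\in\GL_k(\Lambda)$ this is contained in Lemma \ref{l3.2}. Let
$\gamma\in G_0$. Translate the disc $D_1$, with its three roots, along the loop
chosen for $\gamma$, and keep the other roots fixed. This is a loop in $\cP(\C)$.
Let $T_\gamma\in\Gamma$ be its monodromy.

At each moment, cutting along the boundary of the moving disc and along
$\partial D_2$ splits the cohomology into three summands, and these vary
continuously. Hence $T_\gamma$ preserves $J_1\otimes V$, $J_2\otimes V$ and
$H'(V)$. On the moving disc the polynomial is a translate of a fixed cubic times
a function without zeros. So the first summand is the tensor product of $J_1$,
the fibre of $V$ at the centre of the disc, and a sign local system. Thus
$T_\gamma$ acts on it as $\pm1\otimes\gamma$. On $D_2$ the polynomial changes
only by a factor without zeros, so $T_\gamma$ acts on $J_2\otimes V$ by a sign.
The signs do not depend on $V$.

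It follows that $T_\gamma$ agrees on $V^k\oplus V^k$ with
$\rho(\diag(\pm\gamma,\pm1,\dots,\pm1))$. Let $E_{ij}$ denote the matrix units.
Since $\rho(1+E_{12})$ is the identity on $H'(V)$, we have
$$T_\gamma\,\rho(1+E_{12})\,T_\gamma^{-1}=\rho(1\pm\gamma E_{12}).$$
Products of these elements give $\rho(1+xE_{12})$ for all $x\in R_0$, and
conjugation by permutation matrices gives the other elementary matrices.
\end{proof}

\begin{lemma}[\bf Rational points]\label{l3.4}
If $q$ is large in terms of $n$, $|G|$, $\deg\Sigma$ and $k$, then every element
of the Frobenius coset is conjugate in $\Delta$ to the Frobenius of a point of
$\cP(\F)$.
\end{lemma}

\begin{proof}
Regard $\cP$ as the complement of a hypersurface $Z$ in the projective space of
binary forms of degree $N$. An equation for $Z$ is the product of the
discriminant and the values at the points of $\Sigma$. It has degree
$\delta=2N-2+\deg\Sigma$, and it remains squarefree over $\overline\F$ because
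$p\neq2$. The discriminant of its restriction to the line through two variable
points is therefore a non-zero polynomial, of degree bounded in terms of
$\delta$. So for large $q$ there is a line over $\F$ that meets $Z$ in $\delta$
distinct geometric points. Lift it to $O$ and let $X$ be its intersection with
$\cP$.

Now $X$ is the complement in $\PP^1_O$ of a divisor that is \'etale over $O$. Its
finite \'etale covers are tame along this divisor, since the generic points of
the divisor have characteristic zero, and
$\pi_1(X_{\overline\F})\to\pi_1(X_{O^{ur}})$ is surjective
\cite[Exp.~XIII]{SGA1}. By Zariski's theorem on transversal lines,
$\pi_1(X(\C))\to\pi_1(\cP(\C))$ is surjective. The map
$\pi_1(\cP_\C)\to\pi_1(\cP_{O^{ur}})$ is surjective too. Indeed, a connected
finite \'etale cover of $\cP_{O^{ur}}$ is normal and has an $O^{ur}$-point, so
its generic fibre is geometrically connected. Thus $X_\F$ has geometric monodromy
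group $\Gamma$ and arithmetic monodromy group $\Delta$.

Twist the corresponding cover of $X_\F$ by a given element of the Frobenius
coset. The result is a geometrically connected curve over $\F$, and the images in
$X$ of its rational points have Frobenius conjugate to that element. It is a tame
cover of the line, of degree $|\Gamma|\leq|\Aut(H(R))|$, with at most $\delta$
branch points. Its genus and its number of boundary points are therefore bounded,
and Weil's estimate gives a rational point when $q$ is large.
\end{proof}

\section{Twists with prescribed Selmer groups}\label{s4}

We keep the notation of Section \ref{s3} for the next two lemmas.

\begin{lemma}\label{l4.1}
Let $a\in M_r(R)$, let $e$ be the order of $\varphi$, and put $k=2er$. There is
$b\in\mathcal{E}$ such that $\kappa_{b\varphi-1}(V)=\kappa_a(V)$ for every finite
$R$-module $V$.
\end{lemma}

\begin{proof}
Write $a=\sum_{i=1}^ea_i\varphi^i$ with $a_i\in M_r(R_0)$. Write the elements of
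$V^k$ as $x=(x_0,\dots,x_{2e-1})$ with $x_i\in V^r$, and define $b$ by
$$(bx)_0=x_{2e-1}+\sum_{i=1}^ea_ix_{i-1},\qquad (bx)_i=x_{i-1}\quad(1\leq
i\leq2e-1).$$
This is a permutation matrix followed by a unipotent triangular matrix, so
$b\in\mathcal{E}$. The equation $b\varphi x=x$ says that $x_i=\varphi^ix_0$ for
all $i$ and that $x_0=\varphi^{2e}x_0+ax_0$. The last condition is $ax_0=0$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $a\in M_r(R)$. If $q$ is large in terms of $n$, $|G|$, $\deg\Sigma$ and $r$,
then there is a separable polynomial $f\in\F[t]$ with no root on $\Sigma$ such
that, for every finite $R$-module $V$,
$$1\leq\frac{|H_\Sigma(V\otimes\chi_f)|}{\kappa_a(V)\,\kappa_a(V^*)}\leq
|V|^{\deg\Sigma+1}.$$
\end{lemma}

\begin{proof}
Take $k$ and $b$ as in Lemma \ref{l4.1}. By Lemmas \ref{l3.2}, \ref{l3.3} and
\ref{l3.4} there is $f\in\cP(\F)$ whose Frobenius is conjugate to
$\rho(b)\sigma$. In view of \eqref{e3.1}, we have to count the fixed points of
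$\rho(b)\sigma$ on the three summands of \eqref{e3.3}.

On the first summand it acts as $b\varphi$ and has $\kappa_a(V)$ fixed points. On
the second it acts as $q^{-1}(b^\dagger)^{-1}\varphi$. An automorphism of a
finite abelian group has as many fixed points as its contragredient. Here the
contragredient is $qb\varphi$ on $\Hom(V,\Lambda)^k$, which is $b\varphi$ on
$(V^*)^k$. So there are $\kappa_a(V^*)$ fixed points. The third summand has order
$|V|^{\deg\Sigma+1}$.
\end{proof}

We now return to a general curve $C$.

\begin{lemma}\label{l4.3}
If $q$ is large in terms of $g$, then there is a separable, tamely ramified map
$u:C\to\PP^1$ over $\F$ of degree $2g+2$.
\end{lemma}

\begin{proof}
For large $q$ the curve has a rational point, and hence a line bundle
$\mathcal{M}$ of degree $2g+2$. At each geometric point, the sections of
$\mathcal{M}$ take arbitrary expansions modulo $x^3$, where $x$ is a local
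parameter. Two sections $m_i=a_i+b_ix+c_ix^2+\cdots$, $i=0,1$, have Wronskian
$$(a_0b_1-a_1b_0)+2(a_0c_1-a_1c_0)x+\cdots .$$
As $p\neq2$, a multiple zero at a given point is a condition of codimension two.
So the Wronskian of a general pair has only simple zeros.

The sections of $\mathcal{M}^2\otimes\Omega_C$ with a multiple zero form the cone
over the dual hypersurface of $C$, whose degree is bounded in terms of $g$. Hence
the pairs to be avoided are the zeros of a non-zero polynomial of bounded degree,
and for large $q$ some pair over $\F$ avoids them. By the displayed formula its
members have no common zero, and all ramification indices of $u=m_1/m_0$ are at
most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Use the map $u$ of Lemma \ref{l4.3} to regard $K$ as an extension of $\F(t)$. For
large $q$ there is $v\in C(\F)$ such that the fibre of $u$ over $w=u(v)$ is
\'etale and disjoint from $S$, and there is another rational point outside this
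fibre. By Riemann--Roch there is a function $h\in K$, of degree bounded in terms
of $g$, that has a simple zero at $v$ and is a unit at the other places above
$w$. Let $\chi_0$ be the character of $\sqrt h$.

Let $\Sigma$ consist of $\infty$, the branch points of $u$, and the images of $S$
and of the zeros and poles of $h$. Its degree is bounded in terms of $g$ and $s$.
After translating $t$ we may assume that $0\notin\Sigma$. Let $M$ be the Galois
closure of $L(\sqrt h)$ over $\F(t)$, and put
$$\widetilde G=\Gal(M/\F(t)),\qquad\widetilde H=\Gal(M/K).$$
The extension $M/\F(t)$ is tame and unramified outside $\Sigma$, and its degree
is bounded in terms of $g$ and $|G|$. For a finite $R$-module $V$ put
$$W(V)=\Ind_{\widetilde H}^{\widetilde G}(V\otimes\chi_0)
=\bigoplus_{\tau\in\widetilde G/\widetilde H}\tau(V\otimes\chi_0).$$
Then $W(V)^*\cong W(V^*)$.

We construct an idempotent that recovers $V\otimes\chi_0$ from $W(V)$. Let $I$ be
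the normal subgroup of $\widetilde G$ generated by the inertia groups above $w$.
Since $w$ is unramified in $L$, the group $I$ fixes the Galois closure of $L$. So
it is a $2$-group contained in $\widetilde H$, and $\nu\in I$ acts on
$\tau(V\otimes\chi_0)$ by the scalar $\chi_0(\tau^{-1}\nu\tau)$.

Let $\tilde v$ be a place of $M$ above $v$, and let $\nu$ generate its inertia
group. Then $\chi_0(\nu)=-1$. As $v$ has local degree one over $w$, the
decomposition group of $\tilde v$ lies in $\widetilde H$. Hence for
$\tau\notin\widetilde H$ the place $\tau^{-1}\tilde v$ does not lie above $v$,
and $\chi_0(\tau^{-1}\nu\tau)=1$. It follows that
$$\varepsilon=|I|^{-1}\sum_{\nu\in I}\chi_0(\nu)\,\nu\in\Lambda[\widetilde G]$$
is an idempotent that commutes with $\widetilde H$ and satisfies
$\varepsilon W(V)=V\otimes\chi_0$.

Choose a lift $\tilde\gamma\in\widetilde H$ of each $\gamma\in G$. Let $a'$ be
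obtained from $a$ by replacing each $\gamma$ with
$\chi_0(\tilde\gamma)\tilde\gamma$. It acts on $(V\otimes\chi_0)^r$ as $a$ acts
on $V^r$. The matrix $\tilde a=a'\varepsilon+(1-\varepsilon)$ therefore satisfies
$\kappa_{\tilde a}(W(V))=\kappa_a(V)$ for all $V$.

Apply Lemma \ref{l4.2} to $\widetilde G$ and $\tilde a$. With the resulting $f$,
put $\chi=\chi_0\chi_f$ and $S'=u^{-1}(\Sigma)$. Shapiro's lemma gives
$H_{S'}(V\otimes\chi)=H_\Sigma(W(V)\otimes\chi_f)$, so that
$$1\leq\frac{|H_{S'}(V\otimes\chi)|}{\kappa_a(V)\,\kappa_a(V^*)}\leq
|V|^{(2g+2)(\deg\Sigma+1)}.$$
The theorem now follows from \eqref{e2.1}.
\end{proof}

\section{Selmer companions}\label{s5}

The next lemma is the counting argument of Lov\'asz \cite{Lv}.

\begin{lemma}\label{l5.1}
Let $R$ be a finite ring, and let $Z_1,Z_2$ be finite $R$-modules that are not
isomorphic. There is a square matrix $a$ over $R$, of size bounded in terms of
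$|R|$ and $|Z_1|$, such that $\kappa_a(Z_1)\neq\kappa_a(Z_2)$.
\end{lemma}

\begin{proof}
If $|Z_1|\neq|Z_2|$, take $a=0$. Otherwise $Z_1$ embeds in $Z_1$ but not in
$Z_2$. Among the quotients of $Z_1$, choose $M$ of least order such that the
numbers of its embeddings into $Z_1$ and into $Z_2$ differ. Sorting homomorphisms
by their kernels, we see that $|\Hom_R(M,Z_1)|\neq|\Hom_R(M,Z_2)|$.

A presentation of $M$ of bounded size identifies $\Hom_R(M,Z_i)$ with the kernel
of a rectangular matrix acting on $Z_i$. Make the matrix square by adding zero
rows or zero columns. A zero row changes neither kernel, and a zero column
multiplies both orders by $|Z_1|=|Z_2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Put $Z_i=(A_i\times A_i^t)[n]$. By the Weil pairing,
$Z_i\cong A_i[n]\oplus A_i[n]^*$. Lemma \ref{l2.3}, applied to $A_i$ and $A_i^t$,
gives
$$n^{-2d-8ds}\leq\frac{|\Sel_n(A_i^\chi/K)|^2}{|H_S(Z_i\otimes\chi)|}\leq
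n^{2d}.$$
Thus (a) implies (b) with $c=n^{2d+4ds}$.

Now suppose that $p>2d+1$ and that (a) fails. In what follows, ``bounded'' and
$O(1)$ refer to bounds that depend only on $n$, $d$, $g$ and $s$. Let $\ell$ be
the least odd prime that does not divide $np$. It is bounded. Let $L$ be the
extension of $K$ generated by $A_1[n\ell]$, $A_2[n\ell]$ and $\mu_{n\ell}$. It is
unramified outside $S$, and $G=\Gal(L/K)$ has bounded order.

The extension is also tame. Indeed, wild inertia acts on each Tate module prime
to $p$ through a finite $p$-group with rational character
\cite[Exp.~IX]{SGA7}, and an element of order $p$ would force $p-1\leq2d$.

By Lemma \ref{l5.1} there is a matrix $a$ of bounded size over $\Z/n[G]$ such
that $\kappa_a(Z_1)$ and $\kappa_a(Z_2)$ are distinct. Both are bounded positive
integers. For $j\geq1$, let $a_j$ be the matrix over $\Z/n\ell[G]$ that is the
direct sum of $j$ copies of $a$ modulo $n$ and is the identity modulo $\ell$.
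Apply Theorem \ref{t1.3} to $a_j$, with $n\ell$ in place of $n$, and use Lemma
\ref{l2.3}. If $q$ is large in terms of $n$, $d$, $g$, $s$ and $j$, we obtain a
character $\chi$ such that for $i=1,2$
\begin{align}
\log|\Sel_n(A_i^\chi/K)|&=j\log\kappa_a(Z_i)+O(1),\label{e5.1}\\
\log|\Sel_\ell(A_i^\chi/K)|&=O(1).\label{e5.2}
\end{align}
The error terms are independent of $j$.

By \eqref{e5.2} the rank of $A_i^\chi(K)$ is bounded, and hence so is the order
of $A_i^\chi(K)/n$. So \eqref{e5.1} also holds with $\Sha(A_i^\chi/K)[n]$ in
place of $\Sel_n(A_i^\chi/K)$. If $j$ is chosen large in terms of $n$, $d$, $g$,
$s$ and $c$, then both (b) and (c) fail for this $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Theorem \ref{t1.2} with $d=1$ gives $E_1[n]^2\cong E_2[n]^2$. The Krull--Schmidt
theorem then gives $E_1[n]\cong E_2[n]$.
\end{proof}

\begin{remark}
The same argument gives $A_1[n]\cong A_2[n]$ whenever both varieties have
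polarizations of degree prime to $n$. In general the orders of Selmer groups, up
to bounded factors, do not distinguish $A[n]$ from $A^t[n]$, by Lemma \ref{l2.3}.
\end{remark}

\begin{corollary}\label{c5.3}
Let $K$ be any global function field of characteristic $p\nmid6n$, and let $K_m$
be its constant field extension of degree $m$. Let $E_1,E_2$ be elliptic curves
over $K$. Then $E_1[n]\cong E_2[n]$ as $G_K$-modules if and only if the ratio
$$|\Sel_n(E_1^\chi/K_m)|\,/\,|\Sel_n(E_2^\chi/K_m)|$$
is bounded above and below by positive constants, as $m$ runs over the positive
integers and $\chi$ over the quadratic characters of $G_{K_m}$.
\end{corollary}

\begin{proof}
Passing to $K_m$ changes neither the genus nor the total degree of the places
above $S$. So if $E_1[n]\cong E_2[n]$, then Theorem \ref{t1.2} bounds the ratio
independently of $m$. Conversely, suppose that the ratio lies in $[c^{-1},c]$.
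Choose $m$ prime to $[K(E_1[n],E_2[n]):K]$ with $q^m\geq q_0(n,g,s,c)$. By
Theorem \ref{t1.1} there is a $G_{K_m}$-isomorphism $E_1[n]\cong E_2[n]$. The
groups $G_{K_m}$ and $G_K$ have the same image in
$\Aut(E_1[n])\times\Aut(E_2[n])$, so this is a $G_K$-isomorphism.
\end{proof}

\end{document}
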